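\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A uniform proof of the smoothness of centralizers]
{A uniform proof of the smoothness of centralizers \\ in pretty good characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

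\begin{document}

\begin{abstract}
Consider a connected reductive group $G$ over an algebraically closed field.
Herpel proved that every closed subgroup scheme of $G$ has a smooth centralizer
exactly when the characteristic is zero or pretty good for $G$. We give a short
proof that works with $G$ itself and treats all root data at once. It needs
neither isogenies nor the classification of root systems. The main step shows
that in pretty good characteristic $G$ has a representation with non-degenerate
trace form.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a connected reductive
$k$-group. In positive characteristic the scheme-theoretic centralizer $C_G(H)$
of a closed subgroup scheme $H$ need not be smooth. Bate, Martin, R\"ohrle and
Tange \cite[Thm.\ 1.2]{BMRT} proved that in very good characteristic the
centralizers of smooth subgroups and of Lie subalgebras are smooth. Following a
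suggestion of Serre, Herpel \cite[Thm.\ 1.1]{He} treated arbitrary $H$, and he
found the exact condition on the characteristic (see Definition \ref{def:pg}).

\begin{thm}[Herpel]\label{thm:main}
The centralizer $C_G(H)$ is smooth for every closed subgroup scheme
$H\subseteq G$ if and only if $\cha k$ is zero or pretty good for $G$.
\end{thm}

The only earlier proof known to us is that of \cite{He}. It starts from
$\GL_n$ and shows that smoothness of centralizers passes along reductive pairs
and separable isogenies. The simple factors in very good characteristic are
split off using the simplicity of their Lie algebras, and are handled by
Richardson's type-by-type construction of reductive pairs \cite{Ri}. The
remaining group has only factors of type $A$. After multiplication by a torus,
it is linked to a product of general linear groups by three isogenies, which
are first constructed over the complex numbers. The converse uses the same
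splitting and a matrix computation in type $A$.

This note proves Theorem \ref{thm:main} without any of these reductions. A
non-degenerate trace form identifies the conjugation action near the identity
with a linear action, and the fixed points of a linear action are smooth. To
find such a form is a problem about the character lattice. We solve it with one
Weyl group orbit for each component of the root system, together with some
characters of $G$. Weyl's formula for the order of the Weyl group takes the
place of the case checks, and a few lines of linear algebra take the place of
the analysis in type $A$. Apart from that formula, we quote only the textbook
facts listed in Section \ref{sec:prelim}.

Several of the ideas are old. The use of trace forms goes back to \cite{Ri} and
\cite[I, 5.3]{SpSt}. The map \eqref{eq:log} is that of Bardsley and Richardson
\cite[9.3]{BR}. It is called a quasi-logarithm in \cite[1.8]{KV}; see
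\cite[\S5]{Am} for the groups to which it has been applied. McNinch and
Testerman \cite{MT} used Springer isomorphisms in a related way, to prove that
centers of centralizers are smooth. Garibaldi \cite{Ga} computed trace forms
from Weyl group orbits, and his Theorem A(1), proved case by case, gives the
representation of our Theorem \ref{thm:trace} when $G$ is almost simple. The
non-smooth centralizers that we use are those of \cite[Ex.\ 4.2]{He}, with the
second family freed from its restriction to type $A$. What we believe to be new
is the uniform construction of the trace form for all reductive groups (Lemmas
\ref{lem:orbit} and \ref{lem:lattice}) and the resulting proof.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:smooth} we show
that the condition on the characteristic is sufficient, and we recover Herpel's
extension to non-connected groups. Section \ref{sec:nonsmooth} shows that the
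condition is necessary and ends with the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Group schemes are affine and of finite type, and modules are
finite-dimensional. In characteristic zero every such group scheme is smooth,
by Cartier's theorem \cite[II, \S6, 1.1]{DG}. From now on $\cha k=p>0$.

\subsection{Fixed points and smoothness}\label{sub:fixed}
If a group scheme $H$ acts on an affine scheme $Z$, we write $Z^H$ for the
closed subscheme of fixed points \cite[I, 2.6]{Ja}. Thus $C_G(H)=G^H$ for the
conjugation action. If an $H$-module $M$ is viewed as an affine space, its
fixed point scheme is the linear subspace $M^H$ \cite[II, \S2, 1.6]{DG}.

A group scheme $C$ is smooth if and only if its local ring at the identity $e$
is regular, that is, $\dim\Lie(C)=\dim C$ \cite[II, \S5, 2.1]{DG}. For
diagonalizable $C$ this means that the character group has no $p$-torsion
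\cite[IV, \S1, 1.2]{DG}.

\subsection{Reductive groups}\label{sub:red}
Fix a maximal torus $T\subseteq G$, with root datum $(X,\Phi,Y,\Phi^\vee)$,
Weyl group $W$ and a base $\Delta$ of $\Phi$. We have $C_G(T)=T$ as schemes,
and
\[
\g=\Lie(G)=\ft\oplus\bigoplus_{\alpha\in\Phi}kE_\alpha,\qquad
\ft=\Lie(T)=Y\otimes k,\qquad
[E_\alpha,E_{-\alpha}]=h_\alpha:=\alpha^\vee\otimes1
\]
for suitable root vectors $E_\alpha$ \cite[II, 1]{Ja}. The formal characters of
the simple $G$-modules form a $\ZZ$-basis of $\ZZ[X]^W$ \cite[II, 5.8]{Ja}.

\subsection{Root systems}
Fix a $W$-invariant inner product $(\,,)$ on $X\otimes\RR$. It identifies
$\alpha^\vee$ with $2\alpha/(\alpha,\alpha)$. For an irreducible root system
$\Psi$ of rank $r$, let $f(\Psi)$ be the determinant of the Cartan matrix and
$N(\Psi)$ the product of the $r$ coefficients of the highest root. Weyl's
formula \cite[VI, \S2, Prop.\ 7]{Bou}, which comes from the volume of an alcove,
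states that
\begin{equation}\label{eq:weyl}
|W(\Psi)|=r!\,f(\Psi)\,N(\Psi).
\end{equation}
It also holds for $\Psi=\emptyset$ if we put $f=N=1$.

\subsection{Pretty good primes}\label{sub:pg}

\begin{definition}[{\cite[Def.\ 2.11]{He}}]\label{def:pg}
The prime $p$ is \emph{pretty good} for $G$ if, for each subset
$\Phi'\subseteq\Phi$, neither $X/\ZZ\Phi'$ nor $Y/\ZZ\Phi'^\vee$ has
$p$-torsion.
\end{definition}

Note that linearly independent elements $v_1,\dots,v_l$ of a lattice $L$ stay
independent in $L/pL$ if and only if $L/\sum\ZZ v_i$ has no $p$-torsion. So for
pretty good $p$ the simple roots are independent in $X/pX$, and every
$h_\alpha$ is non-zero.

\begin{lemma}\label{lem:units}
If $p$ is pretty good for $G$, then the following are units of $\ZZ_{(p)}$:
\begin{itemize}
\item[(a)] the non-zero coefficients of any root with respect to $\Delta$;
\item[(b)] the ratios $(\beta,\beta)/(\alpha,\alpha)$, for $\alpha,\beta$ in
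the same irreducible component of $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). If $\alpha\in\Delta$ has coefficient $n\neq0$ in the root $\gamma$, then
$\alpha$ has order $|n|$ in $X/\ZZ\Phi'$, where
$\Phi'=\{\gamma\}\cup(\Delta\setminus\{\alpha\})$.

(b). Every root is conjugate to a simple root, and the Dynkin diagram of a
component is connected. So we may take $\alpha,\beta$ simple and adjacent. The
ratio is then $\langle\beta,\alpha^\vee\rangle/\langle\alpha,\beta^\vee\rangle$,
and we apply (a) to $s_\alpha\beta$ and $s_\beta\alpha$.
\end{proof}

\section{Smooth centralizers}\label{sec:smooth}

\subsection{Relation to trace forms}

We begin with a standard linearization argument.

\begin{lemma}\label{lem:linear}
Let $A$ be a smooth group scheme over $k$, acting on its identity component
$A^\circ$ by conjugation, and let $M$ be an $A$-module. Suppose that
$\varphi:A^\circ\to M$ is an $A$-equivariant morphism such that $\varphi(e)=0$
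and $d\varphi_e$ is bijective. Then $C_A(H)$ is smooth for every closed
subgroup scheme $H\subseteq A$.
\end{lemma}

\begin{proof}
The map $\varphi$ is \'etale at $e$. For each $n$ it therefore restricts to an
isomorphism $A_n\to M_n$ between the $n$-th infinitesimal neighborhoods of
$e\in A$ and $0\in M$. These are $H$-stable and the isomorphism is
$H$-equivariant, so it identifies $A_n\cap A^H$ with $M_n\cap M^H$. In the
limit, the completed local ring of $C_A(H)=A^H$ at $e$ is isomorphic to that of
the vector space $M^H$ at $0$. Hence it is regular.
\end{proof}

The \emph{trace form} of a representation $\rho:G\to\GL(V)$ is the
$G$-invariant symmetric bilinear form $B(x,x')=\tr(d\rho(x)\,d\rho(x'))$ on
$\g$. Define
\begin{equation}\label{eq:log}
\varphi:G\to\g^*,\qquad \varphi(g)(x)=\tr\bigl((\rho(g)-1)\,d\rho(x)\bigr).
\end{equation}
This morphism is $G$-equivariant, because the trace is invariant under
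conjugation. It satisfies $\varphi(e)=0$ and $d\varphi_e(x)=B(x,\cdot)$. So
Lemma \ref{lem:linear} applies whenever $B$ is non-degenerate.

\subsection{Existence of a non-degenerate trace form}

The forward implication of Theorem \ref{thm:main} is contained in the next
result.

\begin{thm}\label{thm:trace}
If $p$ is pretty good for $G$, then $G$ has a representation with
non-degenerate trace form. Consequently, $C_G(H)$ is smooth for every closed
subgroup scheme $H\subseteq G$.
\end{thm}

The proof follows two lemmas. The first concerns root systems only.

\begin{lemma}\label{lem:orbit}
Let $\Psi$ be an irreducible component of $\Phi$. Choose an end node $\delta$
of its Dynkin diagram, so that the other simple roots of $\Psi$ form a base of
an irreducible or empty subsystem $\Psi'$. Let $\omega\in\RR\Psi$ be the
fundamental weight belonging to $\delta$. Then for all $\alpha\in\Psi$,
\[
\frac12\sum_{\mu\in W\omega}\langle\mu,\alpha^\vee\rangle^2
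=\frac{N(\Psi)}{N(\Psi')}\cdot\frac{(\delta,\delta)}{(\alpha,\alpha)}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\Psi$. As $W$ acts irreducibly on $\RR\Psi$, the
invariant quadratic form $\sum_{\mu\in W\omega}(\mu,v)^2$ on this space equals
$a\,(v,v)$ for some constant $a$. Summing over an orthonormal basis gives
$ra=|W\omega|\,(\omega,\omega)$. Taking $v=2\alpha/(\alpha,\alpha)$, we see that
the left side of the asserted formula is
\[
\frac{2a}{(\alpha,\alpha)}
=\frac{|W\omega|}{r}\cdot\frac{2(\omega,\omega)}{(\delta,\delta)}
\cdot\frac{(\delta,\delta)}{(\alpha,\alpha)}.
\]
The stabilizer of $\omega$ in $W(\Psi)$ is $W(\Psi')$, so by \eqref{eq:weyl}
the first factor is $f(\Psi)N(\Psi)/\bigl(f(\Psi')N(\Psi')\bigr)$. Since
$(\omega,\delta)=(\delta,\delta)/2$ and $\omega$ is orthogonal to the other
simple roots, the second factor is the coefficient of $\delta$ in $\omega$.
This is a diagonal entry of the inverse Cartan matrix, and it equals
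$f(\Psi')/f(\Psi)$ by Cramer's rule.
\end{proof}

For example, $N(\Psi)/N(\Psi')$ is $1$ for $A_r\supset A_{r-1}$, and it is
$17280/288=60$ for $E_8\supset E_7$. These are the familiar Dynkin indices of
the natural and the adjoint module, respectively.

The second lemma supplies the weights of our representation. For a finite
$W$-stable multiset $S$ in $X$, put
\[
b_S(y,y')=\sum_{\mu\in S}\langle\mu,y\rangle\langle\mu,y'\rangle
\quad(y,y'\in Y),\qquad
c_S(\alpha)=\frac12\sum_{\mu\in S}\langle\mu,\alpha^\vee\rangle^2
\quad(\alpha\in\Phi).
\]
Pair each $\mu\in S$ for which $n=\langle\mu,\alpha^\vee\rangle$ is positive
with $s_\alpha\mu=\mu-n\alpha$. Since $n\mu-n\,s_\alpha\mu=n^2\alpha$, we find
that $c_S(\alpha)$ is an integer and that
\begin{equation}\label{eq:coroot}
b_S(\alpha^\vee,y)=c_S(\alpha)\,\langle\alpha,y\rangle\qquad\text{for all }y\in Y.
\end{equation}

\begin{lemma}\label{lem:lattice}
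If $p$ is pretty good for $G$, then $S$ can be chosen so that $b_S$ is
non-degenerate on $Y/pY$.
\end{lemma}

\begin{proof}
Put $L=Y/\ZZ\Phi^\vee$. The order $m$ of its torsion subgroup is prime to $p$.

1. \emph{There is an $S_0$ such that no $c_{S_0}(\alpha)$ is divisible by $p$.}
Let $\Psi$ and $\omega$ be as in Lemma \ref{lem:orbit}. The saturation of
$\ZZ\Phi^\vee$ in $Y$ is a direct summand on which $m\omega$ takes integer
values. So some $\lambda\in X$ agrees with $m\omega$ on all coroots. The vector
$\lambda-m\omega$ is then fixed by $W$, and $W\lambda$ is the translate of
$mW\omega$ by this vector. Hence $c_{W\lambda}(\alpha)=0$ for
$\alpha\notin\Psi$. For $\alpha\in\Psi$, the integer $c_{W\lambda}(\alpha)$ is
$m^2$ times the number in Lemma \ref{lem:orbit}, so it is prime to $p$ by Lemma
\ref{lem:units}. Let $S_0$ consist of one such orbit $W\lambda$ for each
component $\Psi$.

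2. \emph{The radical $K\subseteq Y/pY$ of $b_{S_0}$ maps injectively to
$L/pL$.} An element of the kernel is represented by some
$\sum_{\alpha\in\Delta}a_\alpha\alpha^\vee$ with $a_\alpha\in\ZZ$. As it lies
in $K$, equation \eqref{eq:coroot} gives
$\sum_{\alpha\in\Delta}a_\alpha c_{S_0}(\alpha)\,\alpha\in pX$. The simple
roots are independent in $X/pX$, so $p$ divides every $a_\alpha$.

3. \emph{We remove the radical.} Since $L$ has no $p$-torsion, each linear form
on $L/pL$ lifts to a homomorphism $L\to\ZZ$, that is, to a $W$-fixed element of
$X$. By step 2 there are thus $\chi_1,\dots,\chi_d\in X^W$ which induce a basis
of the dual space $K^*$. Let $S$ be $S_0$ together with $\chi_1,\dots,\chi_d$.
If $y\in Y/pY$ lies in the radical of $b_S$, then
\[
0=b_S(y,z)=\sum_{i=1}^d\langle\chi_i,y\rangle\langle\chi_i,z\rangle
\qquad\text{for all }z\in K,
\]
so all $\langle\chi_i,y\rangle$ vanish. It follows that
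$b_{S_0}(y,\cdot)=b_S(y,\cdot)=0$. Thus $y$ is an element of $K$ killed by all
$\chi_i$, and $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Take $S$ as in Lemma \ref{lem:lattice} and view it as an element of $\ZZ[X]^W$.
By Section \ref{sub:red} it equals
$\operatorname{ch}V_1-\operatorname{ch}V_2$ for two $G$-modules $V_1,V_2$. Put
$V=V_1\oplus V_2^{\oplus(p-1)}$. Each weight has the same multiplicity modulo
$p$ in $V$ as in $S$. So the trace form $B$ of $V$ restricts to $b_S\otimes k$
on $\ft=Y\otimes k$, and this restriction is non-degenerate.

By $T$-invariance, two $T$-weight spaces of $\g$ are orthogonal unless their
weights add up to zero. So we need only check that
$B(E_\alpha,E_{-\alpha})\neq0$ for all $\alpha\in\Phi$. As $h_\alpha\neq0$,
there is an $h\in\ft$ with
\[
0\neq B(h_\alpha,h)=B(E_\alpha,[E_{-\alpha},h])
=d\alpha(h)\,B(E_\alpha,E_{-\alpha}).
\]
Thus $B$ is non-degenerate. The second assertion follows from Lemma
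\ref{lem:linear}, applied to \eqref{eq:log}.
\end{proof}

Averaging gives the more general statement \cite[Thm.\ 3.3]{He}. It is not
needed for Theorem \ref{thm:main}.

\begin{corollary}
Let $A$ be a possibly non-connected reductive group over any field of
characteristic $p$. Assume that $p$ is pretty good for $A^\circ$ over an
algebraic closure and does not divide the number of geometric components of
$A$. Then every closed subgroup scheme of $A$ has a smooth centralizer.
\end{corollary}

\begin{proof}
Centralizers and smoothness are compatible with field extensions, so we may
assume that the field is $k$. Use a non-degenerate trace form of $A^\circ$ to
identify $\Lie(A)^*$ with $\Lie(A)$. Then \eqref{eq:log} becomes an
$A^\circ$-equivariant map $\varphi:A^\circ\to\Lie(A)$ with
$d\varphi_e=\mathrm{id}$. The map
\[
g\mapsto\sum_{\gamma\in A(k)/A^\circ(k)}\Ad(\gamma)\,\varphi(\gamma^{-1}g\gamma)
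\]
is equivariant for $A(k)$, and hence for the smooth group $A$. It vanishes at
$e$, and its differential there is the non-zero scalar $|A(k)/A^\circ(k)|$.
Now apply Lemma \ref{lem:linear}.
\end{proof}

\section{Non-smooth centralizers}\label{sec:nonsmooth}

Each half of Definition \ref{def:pg} is detected by a family of subgroup
schemes of $T$.

\begin{lemma}\label{lem:double}
Let $D\subseteq T$ be either $\bigcap_{\alpha\in\Phi'}\ker\alpha$ for a subset
$\Phi'\subseteq\Phi$, or the fixed point scheme $T^w$ of an element $w\in W$.
Then $D=C_G(H)$ for a smooth closed subgroup $H\subseteq G$.
\end{lemma}

\begin{proof}
Let $H=C_G(D)_{\mathrm{red}}$. It contains $T$, so
$D\subseteq C_G(H)\subseteq C_G(T)=T$. In the first case $H$ contains the root
groups $U_\alpha$ for $\alpha\in\Phi'$, and $T$ acts on $U_\alpha$ through
$\alpha$. In the second case $H$ contains a representative of $w$. Either way
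$T\cap C_G(H)\subseteq D$.
\end{proof}

\begin{example}\label{ex:nonsmooth}
(a). Suppose that $X/\ZZ\Phi'$ has $p$-torsion. It is the character group of
$\bigcap_{\alpha\in\Phi'}\ker\alpha$, so this group scheme is not smooth.

(b). Suppose that $Y/\ZZ\Phi'^\vee$ has $p$-torsion. Let
$\beta_1^\vee,\dots,\beta_l^\vee$ be a base of the root system
$\Phi^\vee\cap\ZZ\Phi'^\vee$. It is a $\ZZ$-basis of $\ZZ\Phi'^\vee$, so
$h_{\beta_1},\dots,h_{\beta_l}$ are linearly dependent in $\ft$, by Section
\ref{sub:pg}. Put $w=s_{\beta_1}\cdots s_{\beta_l}$. Since $(w-1)\ft$ lies in
the span of the $h_{\beta_i}$, we get
\[
\dim\Lie(T^w)=\dim\ft^w>\dim T-l.
\]
On the other hand, $\dim T^w$ is the rank of $Y^w$, which a classical argument
determines (cf.\ \cite[\S4]{St}). If $y\in Y^w$, then
\[
s_{\beta_1}y-y=s_{\beta_2}\cdots s_{\beta_l}y-y.
\]
The left side is $-\langle\beta_1,y\rangle\beta_1^\vee$, while the right side
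lies in the span of $\beta_2^\vee,\dots,\beta_l^\vee$. So both vanish, and by
induction $Y^w$ is the common kernel of $\beta_1,\dots,\beta_l$. These roots
are linearly independent because their coroots are. Hence
$\dim T^w=\dim T-l$, and $T^w$ is not smooth.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All centralizers are smooth in characteristic zero by Cartier's theorem, and in
pretty good characteristic by Theorem \ref{thm:trace}. If $p$ is not pretty
good, then one of the two parts of Example \ref{ex:nonsmooth} gives a
non-smooth subgroup scheme of $T$. By Lemma \ref{lem:double} it is a
centralizer in $G$.
\end{proof}

\begin{remark}
The proof shows that $p$ is pretty good for $G$ if and only if $G$ has a
representation $V$ with non-degenerate trace form. Adding $p$ copies of a
faithful module does not change this form, so we may take $G\to\GL(V)$ to be a
closed embedding. Then $\gl(V)=\g\oplus\g^\perp$ as $G$-modules, that is,
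$(\GL(V),G)$ is a reductive pair. This is the converse of
\cite[Rem.\ 4.3]{He}, where it is observed that such a pair can exist only when
$p$ is pretty good.
\end{remark}

\begin{thebibliography}{SpSt70}

\bibitem[Am24]{Am}
F.~Ambrosio.
\newblock \'Etale geometry of closures of Jordan classes.
\newblock arXiv:2411.07748, 2024.

\bibitem[BR85]{BR}
P.~Bardsley and R.~W. Richardson.
\newblock \'Etale slices for algebraic transformation groups in characteristic $p$.
\newblock {\em Proc. London Math. Soc. (3)}, 51:295--317, 1985.

\bibitem[BMRT]{BMRT}
M.~Bate, B.~Martin, G.~R\"ohrle, and R.~Tange.
\newblock Complete reducibility and separability.
\newblock {\em Trans. Amer. Math. Soc.}, 362:4283--4311, 2010.

\bibitem[Bou68]{Bou}
N.~Bourbaki.
\newblock {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
\newblock Hermann, Paris, 1968.

\bibitem[DG70]{DG}
M.~Demazure and P.~Gabriel.
\newblock {\em Groupes alg\'ebriques, Tome I}.
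\newblock Masson, Paris, 1970.

\bibitem[Ga09]{Ga}
S.~Garibaldi.
\newblock Vanishing of trace forms in low characteristics (with an appendix by A.~Premet).
\newblock {\em Algebra Number Theory}, 3:543--566, 2009.

\bibitem[He13]{He}
S.~Herpel.
\newblock On the smoothness of centralizers in reductive groups.
\newblock {\em Trans. Amer. Math. Soc.}, 365:3753--3774, 2013. arXiv:1009.0354.

\bibitem[Ja03]{Ja}
J.~C. Jantzen.
\newblock {\em Representations of algebraic groups}.
\newblock American Mathematical Society, Providence, RI, second edition, 2003.

\bibitem[KV04]{KV}
D.~Kazhdan and Y.~Varshavsky.
\newblock On endoscopic decomposition of certain depth zero representations.
\newblock arXiv:math/0408427, 2004.

\bibitem[MT09]{MT}
G.~J. McNinch and D.~M. Testerman.
\newblock Nilpotent centralizers and Springer isomorphisms.
\newblock {\em J. Pure Appl. Algebra}, 213:1346--1363, 2009.

\bibitem[Ri67]{Ri}
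R.~W. Richardson.
\newblock Conjugacy classes in Lie algebras and algebraic groups.
\newblock {\em Ann. of Math. (2)}, 86:1--15, 1967.

\bibitem[SpSt70]{SpSt}
T.~A. Springer and R.~Steinberg.
\newblock Conjugacy classes.
\newblock In {\em Seminar on Algebraic Groups and Related Finite Groups},
Lecture Notes in Math. 131, pages 167--266. Springer, Berlin, 1970.

\bibitem[St65]{St}
R.~Steinberg.
\newblock Regular elements of semisimple algebraic groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 25:49--80, 1965.

\end{thebibliography}
\end{document}
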